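\documentclass[reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}
\newtheorem{cl}{Claim}

\newcommand{\eps}{\epsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\B}{\mathbb{B}^{n+1}}
\newcommand{\Sp}{\mathbb{S}^n}
\newcommand{\pn}{\partial_{\nu}}
\newcommand{\pt}{\partial_{\tau}}

\begin{document}

\title[Quantification without neck analysis]{Quantification for harmonic maps with free boundary without neck analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Laurain and Petrides on the bubbling of harmonic maps with free boundary from a surface into the unit ball of $\R^{n+1}$. The Hopf differential bounds the gradient in $L^1$ of the boundary, and this bound replaces the study of the necks. Regularity is obtained by dividing the map by one of its coordinates.
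\end{abstract}

\maketitle

Throughout, $(M,g)$ is a compact connected Riemannian surface whose smooth boundary consists of $s\ge 1$ circles $C_1,\dots,C_s$, with outer unit normal $\nu$ and unit tangent $\tau$. We write $\B$ for the closed unit ball of $\R^{n+1}$, $n\ge 1$. A smooth map $u:M\to\B$ is \emph{harmonic with free boundary} if
$$ \Delta u=0 \hbox{ in } M\,,\qquad |u|=1 \hbox{ and } u\wedge\pn u=0 \hbox{ on }\partial M\,. $$
Any smooth harmonic function $f:M\to\R^{n+1}$ has energy
$$ E(f)=\int_M|\nabla f|^2\,dv=\int_{\partial M}f\cdot\pn f\,d\sigma\,. $$
Harmonic maps with free boundary arise from conformally extremal metrics for Steklov eigenvalues, see Fraser and Schoen \cite{FS1}. When $M$ is the disc, identified with the upper half-plane, their boundary values are the $1/2$-harmonic maps $\R\to\Sp$ of Da Lio and Rivi\`ere \cite{DR}, and we use the same letter for the map and for its boundary values.

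Our purpose is to give a simple proof of the main result of Laurain and Petrides \cite{LP}.

\begin{theo}[Laurain--Petrides \cite{LP}]\label{main}
Let $u_m:(M,g)\to\B$ be harmonic maps with free boundary such that $\sup_m E(u_m)<+\infty$. After passing to a subsequence and suitably identifying each $C_j$ with $\R\cup\{\infty\}$, one can find a harmonic map with free boundary $u_\infty:M\to\B$, an integer $l\ge0$ and, for $1\le i\le l$,
\begin{itemize}
\item a nonconstant $1/2$-harmonic map $\omega^i:\R\to\Sp$, smooth on $\R\cup\{\infty\}$,
\item points $a^i_m\to a^i_\infty$ in $C_j\setminus\{\infty\}$, for some $j$ depending on $i$,
\item positive scales $\lambda^i_m\to0$,
\end{itemize}
with the following properties. First,
\begin{equation}\label{smooth}
u_m\to u_\infty \hbox{ in } \mathcal{C}^\infty_{loc}\left(M\setminus\{a^1_\infty,\dots,a^l_\infty\}\right).
\end{equation}
Second,
\begin{equation}\label{remainder}
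\int_{\partial M}R_m\cdot\pn R_m\,d\sigma\to0\,,\quad\hbox{where}\quad R_m=u_m-u_\infty-\sum_{i=1}^l\omega^i\left(\frac{\cdot-a^i_m}{\lambda^i_m}\right).
\end{equation}
Third, as measures on $\partial M$,
\begin{equation}\label{measures}
u_m\cdot\pn u_m\,d\sigma\rightharpoonup u_\infty\cdot\pn u_\infty\,d\sigma+\sum_{i=1}^lE(\omega^i)\,\delta_{a^i_\infty}\,.
\end{equation}
\end{theo}

In \eqref{remainder}, the $i$-th term of the sum is taken equal to $\omega^i(\infty)$ on the components of $\partial M$ which do not contain $a^i_\infty$, and $R_m$ is extended harmonically to $M$, so that the integral is $E(R_m)$. It is known that $E(\omega^i)\in2\pi\mathbb{N}$, see \cite{FS2,MS}. We shall not need this fact.

\medskip The case of the disc is due to Da Lio \cite{DL}, who works with the nonlocal equation on the line. For a general surface, Laurain and Petrides extend the map across the boundary by an inversion, following Scheven \cite{Sch}, and derive $\eps$-regularity from Wente's inequality. They then remove point singularities and build a bubble tree. Finally they show that the necks carry no energy, by combining a Pohozaev identity with the Lorentz space method of \cite{LiR,LaR}. Jost, Liu and Zhu \cite{JLZ} later treated general targets and approximate solutions, also by reflection and estimates on the necks. Martino, Mazowiecka and Rodiac \cite{MMR} treated domains of any dimension, comparing the map on each neck with an unconstrained extension.

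\medskip The proof below has no reflection of the map, no compensation estimate, no removal of singularities and no necks. It rests on the conformally invariant quantity
$$ L(f)=\int_{\partial M}|\nabla f|\,d\sigma $$
and on two inequalities. The first one, $L(u)\le 2E(u)+K\sqrt{E(u)}$, holds for harmonic maps with free boundary. The second one holds for every smooth harmonic function $h$ on the closed unit disc:
\begin{equation}\label{key}
E(h)\le K\,L(h)\,\sup_{|z|<1}\,(1-|z|^2)\,|\nabla h(z)|\,.
\end{equation}
We apply \eqref{key} to the remainder. Its first factor stays bounded by the triangle inequality. Its second factor tends to zero once all the bubbles are subtracted, and checking this only involves interior convergence of harmonic functions. The bound on $L$ also makes weak limits continuous on the boundary, after which their regularity is a linear matter.

\medskip Several ingredients are borrowed. The reality of the Hopf differential along a free boundary is classical, and is the basis of the classification of bubbles in \cite{FS2,MS}. The conservation law for $u\wedge\nabla u$ is familiar for maps into spheres \cite{Hel}, and is used at a free boundary in \cite{LP,MRS}. Extracting profiles until a weak norm is small, and concluding by an interpolation inequality, is the scheme of Brezis and Coron \cite{BC} and G\'erard \cite{Ger}. Inequality \eqref{key} is of Gagliardo--Nirenberg type and is proved by a truncation in the manner of Hedberg \cite{Hed}. It takes the place of the $L^{2,1}$--$L^{2,\infty}$ duality of \cite{LiR}. Dividing by a positive solution is Jacobi's device, and the regularity of harmonic maps with values in a hemisphere goes back to Hildebrandt, Kaul and Widman \cite{HKW}. A different short proof of a priori estimates for smooth solutions, by Bochner's formula and under a smallness assumption which includes a boundary integral, is in Karpukhin, Kusner, McGrath and Stern \cite{KKMS}.

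From the literature we use only textbook linear results, namely the estimates of De Giorgi and Schauder and the Hardy--Littlewood maximal theorem. The argument relies on the target being the Euclidean ball, so it does not give the more general statements of \cite{JLZ,MMR}. Scheven's regularity theorem for arbitrary weak solutions is neither used nor reproved.

\medskip Section \ref{sec-reg} contains the bound on $L$ (Claim \ref{hopf}), an energy gap (Claim \ref{gap}), the regularity estimate (Claim \ref{hemi}) and the resulting compactness statement (Claim \ref{compact}). Theorem \ref{main} is proved in Section \ref{sec-quant}, which ends with the proof of \eqref{key} (Claim \ref{interp}).

\section{Regularity and compactness results}\label{sec-reg}

We write $\D$ for the open unit disc. In this section $\Sigma$ stands for $M$ or $\overline\D$. By uniformization of a tubular neighbourhood, each component of $\partial\Sigma$ has a collar which is conformally diffeomorphic to an annulus $\{\rho\le|z|\le1\}$, the component being $\{|z|=1\}$. The statement of Theorem \ref{main} is unchanged by a conformal change of metric, so we assume that these diffeomorphisms are isometries. The letter $K$ denotes constants, which in this section depend only on $\Sigma$.

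\begin{cl}\label{hopf}
If $u:\Sigma\to\B$ is harmonic with free boundary, then on $\partial\Sigma$
$$ |\pn u|=u\cdot\pn u \quad\hbox{and}\quad |\pt u|\le u\cdot\pn u+K\sqrt{E(u)}\,. $$
Consequently $L(u)\le2E(u)+K\sqrt{E(u)}$.
\end{cl}

\medskip {\bf Proof.}
Since $|u|^2$ is maximal on the boundary, $u\cdot\pn u\ge0$. As $\pn u$ is parallel to the unit vector $u$, the equality follows. In a collar, with $z=re^{\mathrm{i}\theta}$, the function
$$ \Phi=4z^2\,u_z\cdot u_z=r^2|u_r|^2-|u_\theta|^2-2\mathrm{i}\,r\,u_r\cdot u_\theta $$
is holomorphic and satisfies $|\Phi|\le|\nabla u|^2$. On the unit circle $u_r$ is normal to $\Sp$ and $u_\theta$ is tangent to it, so $\Phi=|\pn u|^2-|\pt u|^2$ is real there. By the Schwarz reflection principle, $\Phi$ extends holomorphically to $\{\rho<|z|<1/\rho\}$, with $L^1$ norm at most $KE(u)$. The mean value property gives $|\Phi|\le KE(u)$ on the unit circle, whence the bound on $|\pt u|$. Integrating over $\partial\Sigma$ gives the bound on $L(u)$.
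\hfill $\diamondsuit$

\begin{cl}\label{gap}
There is $\eps_0>0$ such that every nonconstant harmonic map with free boundary $\omega:\overline\D\to\B$ has $E(\omega)\ge\eps_0$.
\end{cl}

\medskip {\bf Proof.}
If $E(\omega)$ is small, Claim \ref{hopf} shows that the curve $\omega|_{\partial\D}$ has length at most $1$. With $e=\omega(1)$, we then have $|\omega-e|\le1$, that is $\omega\cdot e\ge\frac12$, on $\partial\D$. Since $\omega\cdot e$ is harmonic,
$$ 0=\int_{\partial\D}\pn\omega\cdot e=\int_{\partial\D}|\pn\omega|\;\omega\cdot e\ge\frac12E(\omega)\,, $$
and $\omega$ is constant.
\hfill $\diamondsuit$

\medskip If $u$ is harmonic and smooth on $\Sigma$, the field $u\wedge\nabla u$ is divergence free, so that
\begin{equation}\label{green}
\int_\Sigma\langle u\wedge\nabla u,\nabla\varphi\rangle=\int_{\partial\Sigma}\varphi\;u\wedge\pn u\qquad\hbox{for all }\varphi\in\mathcal{C}^\infty(\Sigma)\,.
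\end{equation}
We call \emph{weak solution} a map $u\in H^1(\Sigma,\B)$ which is harmonic in the interior, has its trace in $\Sp$, and makes the left-hand side of \eqref{green} vanish for all $\varphi\in\mathcal{C}^\infty(\Sigma)$. The smooth weak solutions are exactly the harmonic maps with free boundary.

\begin{cl}\label{hemi}
Let $J\subset\partial\Sigma$ be an open arc and let $a\in J$. There are a neighbourhood $U$ of $a$ in $\Sigma$ and constants $K_k$ with the following property. If $u$ is a weak solution and $|u-e|\le1$ a.e.\ on $J$ for some $e\in\Sp$, then $u$ is smooth in $U$ and $\|u\|_{\mathcal{C}^k(U)}\le K_k$ for all $k$.
\end{cl}

\medskip {\bf Proof.}
The harmonic function $\phi=u\cdot e$ is at least $\frac12$ on $J$ and at least $-1$ on $\partial\Sigma$. Fix a harmonic function $\chi\in\mathcal{C}^\infty(\Sigma)$ with $\chi(a)=\frac12$, $\chi\le\frac12$ on $J$ and $\chi=-1$ on $\partial\Sigma\setminus J$. By the maximum principle, $\phi\ge\chi$. Hence $\frac14\le\phi\le1$ in a neighbourhood of $a$ which does not depend on $u$, and which we may take conformal to a half-disc $\D^+$ with flat side $I\subset\partial\Sigma$.

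On $\D^+$ we set $v=u/\phi$. Then $v\in H^1$, $|v|\le4$, and the components of
$$ \phi^2\nabla v=\phi\nabla u-u\nabla\phi $$
are constant linear combinations of those of $u\wedge\nabla u$. Moreover $|v|=1/\phi\geq 1$ on $I$. Thus, in the weak sense,
\begin{align}
\operatorname{div}(\phi^2\nabla v)&=0 \hbox{ in }\D^+\,, & \pn v&=0\hbox{ on }I\,,\label{eqv}\\
\Delta\phi&=0\hbox{ in }\D^+\,, & \phi&=|v|^{-1}\hbox{ on }I\,.\label{eqphi}
\end{align}
Each component of $v$ solves a scalar equation whose coefficient lies between $\frac1{16}$ and $1$. By De Giorgi's theorem \cite[Theorem 8.24]{GT}, applied after even reflection of \eqref{eqv}, $v$ is bounded in $\mathcal{C}^{0,\alpha}$ on smaller half-discs, for some universal $\alpha\in(0,1)$.

We now alternate two Schauder estimates \cite{GT,Lie}, each valid up to the flat side on a slightly smaller half-disc. For $k\ge0$, a $\mathcal{C}^{k,\alpha}$ bound on $v$ bounds the Dirichlet data in \eqref{eqphi}, and hence $\phi$, in $\mathcal{C}^{k,\alpha}$. A $\mathcal{C}^{k,\alpha}$ bound on the coefficient $\phi^2$ in \eqref{eqv} then bounds $v$ in $\mathcal{C}^{k+1,\alpha}$. Letting the radii decrease to half of the initial one, we bound all the derivatives of $u=\phi v$ on a fixed half-disc.
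\hfill $\diamondsuit$

\medskip The next claim will produce both the limit $u_\infty$ and the bubbles.

\begin{cl}\label{compact}
Let $w_m:\Sigma\to\B$ be smooth, with $\Delta w_m=0$ in $\Sigma$ and $|w_m|=1$ on $\partial\Sigma$. Assume that $L(w_m)$ is bounded and that
\begin{equation}\label{almost}
\int_{\partial\Sigma}\varphi\;w_m\wedge\pn w_m\to0\qquad\hbox{for all }\varphi\in\mathcal{C}^\infty(\Sigma)\,.
\end{equation}
Then a subsequence converges to a harmonic map with free boundary, in $L^1(\partial\Sigma)$ and smoothly on compact subsets of the interior.
\end{cl}

\medskip {\bf Proof.}
We have $E(w_m)\le L(w_m)$. So a subsequence converges to some $w$ weakly in $H^1(\Sigma)$, strongly in $L^2(\Sigma)$ and $L^2(\partial\Sigma)$, and, by harmonicity, smoothly on compact subsets of the interior. By \eqref{green} and \eqref{almost}, $w$ is a weak solution.

The trace of $w$ has bounded variation, because $\int_{\partial\Sigma}|\pt w_m|\le L(w_m)$. It also belongs to $H^{1/2}$, so that
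$$ \iint\frac{|w(x)-w(y)|^2}{|x-y|^2}\,dx\,dy<+\infty $$
on each boundary circle. A jump would make this integral diverge. The trace is therefore continuous, and Claim \ref{hemi} applies at every $a\in\partial\Sigma$, with $e=w(a)$ and $J$ small. Hence $w$ is smooth on $\Sigma$.
\hfill $\diamondsuit$

\section{The quantification argument}\label{sec-quant}

We now prove Theorem \ref{main}, and allow $K$ to depend on the sequence $(u_m)$, but not on $m$. By Claim \ref{hopf}, $L(u_m)\le K$. By Claim \ref{compact}, we may assume that $u_m$ converges to a harmonic map with free boundary $u_\infty$, in $L^1(\partial M)$ and smoothly on compact subsets of the interior. In Steps 1 to 4 we work with one component $C_j$, identified with $\partial\D$ by its collar.

\medskip {\bf Step 1 : Reduction to the disc.}

For a smooth harmonic function $f$ on $M$, let $P_jf$ be the harmonic extension of $f|_{C_j}$ to $\D$. Poisson kernels are bounded on compact subsets of the interior, so $|f|$ and $|P_jf|$ are at most $K\|f\|_{L^1(\partial M)}$ on $\{|z|=\rho\}$. Since $f=P_jf$ on $\{|z|=1\}$, the maximum principle gives $|f-P_jf|\le K\|f\|_{L^1(\partial M)}\log(1/|z|)$ in the collar. Hence
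\begin{equation}\label{compare}
|\pn f-\pn P_jf|\le K\|f\|_{L^1(\partial M)}\quad\hbox{on }C_j\,.
\end{equation}
We set $h_m=P_ju_m$ and $h_\infty=P_ju_\infty$. These maps are smooth on $\overline\D$, they send $\overline\D$ into $\B$ and $\partial\D$ into $\Sp$, and $h_m\to h_\infty$ in $\mathcal{C}^\infty_{loc}(\D)$. By \eqref{compare},
\begin{equation}\label{hm}
E(h_m)\le L(h_m)\le K\,,\qquad|h_m\wedge\pn h_m|\le K\hbox{ on }\partial\D\,.
\end{equation}

\medskip {\bf Step 2 : Blow-up along a sequence of points.}

Let $d$ be the hyperbolic distance of $\D$, with balls $B(z,t)$. For a map $h$ on $\D$, we set
$$ \beta[h](z)=(1-|z|^2)\,|\nabla h(z)|\,. $$
Composition with a conformal automorphism $\psi$ of $\D$ preserves $E$ and $L$, and $\beta[h\circ\psi]=\beta[h]\circ\psi$. We say that a sequence $z_m\in\D$ is \emph{concentrating} if it converges to a point of $\partial\D$ and $\liminf\beta[h_m](z_m)>0$.

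Let $z_m\to a$ be such a sequence, and let $\psi_m$ be any conformal automorphisms with $\psi_m(z_m)=0$. We show that a subsequence of $w_m=h_m\circ\psi_m^{-1}$ converges in $\mathcal{C}^\infty_{loc}(\D)$ to a harmonic map with free boundary $\omega:\overline\D\to\B$ with $E(\omega)\ge\eps_0$.

We have $\psi_m(z)=\zeta_m\frac{z-z_m}{1-\bar z_mz}$ with $|\zeta_m|=1$, and we may assume that $\zeta_m\to\zeta$. Then $\psi_m$ converges pointwise on $\overline\D\setminus\{a\}$ to the constant $b=-\zeta a$. By \eqref{green}, $\int_{\partial\D}h_m\wedge\pn h_m=0$. So, for $\varphi\in\mathcal{C}^\infty(\overline\D)$, a change of variable and \eqref{hm} give
\begin{align*}
\left|\int_{\partial\D}\varphi\;w_m\wedge\pn w_m\right|&=\left|\int_{\partial\D}\big(\varphi\circ\psi_m-\varphi(b)\big)\,h_m\wedge\pn h_m\right|\\
&\le K\int_{\partial\D}|\varphi\circ\psi_m-\varphi(b)|\,,
\end{align*}
which tends to $0$ by dominated convergence. Since $L(w_m)=L(h_m)\le K$, Claim \ref{compact} provides the limit $\omega$. Finally $|\nabla\omega(0)|=\lim\beta[h_m](z_m)>0$, and Claim \ref{gap} gives $E(\omega)\ge\eps_0$.

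\medskip {\bf Step 3 : Choice of the bubbles.}

Consider concentrating sequences $(z^1_m),\dots,(z^q_m)$, defined along a common subsequence, such that
\begin{equation}\label{separated}
d(z^i_m,z^k_m)\to+\infty\quad\hbox{for }i\ne k\,.
\end{equation}
After a further extraction, Step 2 associates to them limits $\omega^1,\dots,\omega^q$. For fixed $t$, the balls $B(z^i_m,t)$ are disjoint for large $m$, and the energy of $h_m$ in $B(z^i_m,t)$ tends to that of $\omega^i$ in $B(0,t)$. Letting $t\to+\infty$, we get $q\eps_0\le\sup_mE(h_m)$.

We may therefore fix a subsequence and such a family for which $q\geq 0$ is as large as possible. We add to it the constant sequence $z^0_m=0$, so that \eqref{separated} holds for $0\le i,k\le q$. Along any further subsequence, and for any points $y_m\in\D$,
\begin{equation}\label{maximal}
\min_{0\le i\le q}d(y_m,z^i_m)\to+\infty\quad\Longrightarrow\quad\beta[h_m](y_m)\to0\,.
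\end{equation}
Otherwise a subsequence of $(y_m)$ would be concentrating and would enlarge the family.

We now choose a point of $\partial\D$ distinct from the limits of the $z^i_m$. We identify $\D$ with the upper half-plane by a M\"obius map sending this point to $\infty$ and the origin to $(0,1)$. This is the identification of $C_j$ with $\R\cup\{\infty\}$ in the theorem. For $1\le i\le q$ we write $z^i_m=(a^i_m,\lambda^i_m)$, so that $a^i_m\to a^i_\infty\in\R$ and $\lambda^i_m\to0$. The automorphism
$$ \psi^i_m(x)=\frac{x-a^i_m}{\lambda^i_m} $$
of the half-plane sends $z^i_m$ to the centre of the disc. Step 2, applied with this choice, gives nonconstant harmonic maps with free boundary $\omega^i$ such that, along a subsequence,
\begin{equation}\label{profiles}
h_m\circ(\psi^i_m)^{-1}\to\omega^i\quad\hbox{in }\mathcal{C}^\infty_{loc}(\D)\,.
\end{equation}
With $\psi^0_m=\mathrm{id}$ and $\omega^0=h_\infty$, this also holds for $i=0$. We set $\omega^i_m=\omega^i\circ\psi^i_m$, and return to the coordinates of the disc.

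\medskip {\bf Step 4 : The remainder on the disc.}

Let $Q_m=h_m-\sum_{i=0}^q\omega^i_m$. We prove that
\begin{equation}\label{bloch}
\sup_{\D}\beta[Q_m]\to0\,.
\end{equation}
It suffices to show that, given points $y_m\in\D$ along a subsequence, $\beta[Q_m](y_m)\to0$ along a further one. We may assume that each sequence $d(y_m,z^i_m)=d(\psi^i_m(y_m),0)$ is either bounded or tends to $+\infty$. If it tends to $+\infty$, then
$$ \beta[\omega^i_m](y_m)=\beta[\omega^i]\big(\psi^i_m(y_m)\big)\to0\,, $$
because $\nabla\omega^i$ is bounded on $\overline\D$. If this happens for every $i$, we conclude by \eqref{maximal}. If not, then by \eqref{separated} it fails for exactly one index $i$. For this index the points $\psi^i_m(y_m)$ stay in a compact subset of $\D$, and \eqref{profiles} gives $\beta[h_m-\omega^i_m](y_m)\to0$. This proves \eqref{bloch}.

On the other hand, $L(Q_m)\le L(h_m)+\sum_{i=0}^qL(\omega^i)\le K$. Inequality \eqref{key}, which is Claim \ref{interp} below, now yields
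\begin{equation}\label{strong}
E(Q_m)\to0\,.
\end{equation}

\medskip {\bf Step 5 : Conclusion.}

We carry out Steps 1 to 4 for $j=1,\dots,s$ in turn, and list all the bubbles obtained as $\omega^1,\dots,\omega^l$.

\medskip {\it Proof of \eqref{remainder}} - Let $S_m=R_m+\sum_{i=1}^l\omega^i(\infty)$. Each function $\omega^i\big((\cdot-a^i_m)/\lambda^i_m\big)-\omega^i(\infty)$ is bounded by $2$ and tends to $0$ a.e.\ on $\partial M$, so $S_m\to0$ in $L^1(\partial M)$. Moreover $P_jS_m$ differs by a constant from the map $Q_m$ attached to $C_j$. By \eqref{compare} and \eqref{strong},
$$ E(R_m)=\int_{\partial M}S_m\cdot\pn S_m\le\sum_{j=1}^sE(P_jS_m)+K\|S_m\|^2_{L^1(\partial M)}\to0\,. $$
One could also read \eqref{remainder} term by term, keeping each bubble on its own circle and taking its normal derivative in the half-plane. The integral over $C_j$ is then $E(Q_m)+o(1)$, by \eqref{compare} applied to $u_m-u_\infty$, so the conclusion is the same.

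\medskip {\it Proof of \eqref{measures}} - We fix $j$ and use the notation of Steps 1 to 4. For large $t$, the $L^2$ norm of $\nabla\omega^i_m$ outside $B(z^i_m,t)$ is small, uniformly in $m$. For fixed $t$, these balls are eventually disjoint, and they shrink to $a^i_\infty$ if $i\ge1$. Hence $\int_\D|\nabla\omega^i_m||\nabla\omega^k_m|\to0$ for $i\ne k$, and \eqref{strong} gives, as measures on $\overline\D$,
$$ |\nabla h_m|^2dx\rightharpoonup|\nabla h_\infty|^2dx+\sum_{i=1}^qE(\omega^i)\,\delta_{a^i_\infty}\,. $$
For $\varphi\in\mathcal{C}^\infty(\overline\D)$, we have
$$ \int_{\partial\D}\varphi\;h_m\cdot\pn h_m=\int_\D\varphi\,|\nabla h_m|^2+\int_\D\langle\nabla\varphi,h_m\cdot\nabla h_m\rangle\,, $$
and the last term passes to the limit since $h_m\rightharpoonup h_\infty$ in $H^1(\D)$. This proves \eqref{measures} on $C_j$ with $h_m,h_\infty$ in place of $u_m,u_\infty$. To finish, note that $h_m=u_m\to u_\infty$ in $L^1(C_j)$, while $\pn(u_m-h_m)\to\pn(u_\infty-h_\infty)$ uniformly on $C_j$, by \eqref{compare} applied to $u_m-u_\infty$.

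\medskip {\it Proof of \eqref{smooth}} - Convergence in the interior is already known. Let $a\in\partial M$ be distinct from the $a^i_\infty$. By Claim \ref{hopf} and \eqref{measures}, if $J$ is a small enough arc around $a$,
$$ \limsup_{m\to+\infty}\int_J|\pt u_m|\le\int_J\big(u_\infty\cdot\pn u_\infty+K\big)<1\,. $$
Thus $|u_m-u_m(a)|\le1$ on $J$ for large $m$. By Claim \ref{hemi}, $(u_m)$ is bounded in every $\mathcal{C}^k$ on a fixed neighbourhood of $a$, and therefore converges smoothly to $u_\infty$ near $a$.

\medskip It remains to establish the linear inequality used in Step 4.

\begin{cl}\label{interp}
There is a constant $K$, depending only on $n$, such that every smooth harmonic function $h:\overline\D\to\R^{n+1}$ satisfies $E(h)\le K\,L(h)\sup_\D\beta[h]$.
\end{cl}

\medskip {\bf Proof.}
The Hardy--Littlewood maximal theorem \cite[Theorem 1.9]{Dur} states that, for $F$ holomorphic in $\D$ and continuous on $\overline\D$,
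$$ \int_0^{2\pi}\sup_{0\le r<1}|F(re^{\mathrm{i}\theta})|\,d\theta\le K\int_0^{2\pi}|F(e^{\mathrm{i}\theta})|\,d\theta\,. $$
Applied to the components of $h_z$, it shows that $N(\theta)=\sup_r|\nabla h(re^{\mathrm{i}\theta})|$ satisfies $\int_0^{2\pi}N\le KL(h)$. With $\delta=\sup_\D\beta[h]$, we also have $|\nabla h(re^{\mathrm{i}\theta})|\le\delta/(1-r)$. Setting $t=1-r$, we obtain
$$ E(h)\le\int_0^{2\pi}\!\!\int_0^{+\infty}\min\left(N(\theta),\frac\delta t\right)^2dt\,d\theta=2\delta\int_0^{2\pi}N(\theta)\,d\theta\le K\delta\,L(h)\,. $$
The claim is proved, and with it Theorem \ref{main}.
\hfill $\diamondsuit$

\end{document}
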